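\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{openproblem}[proposition]{Open problem}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

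\title[A M\"untz criterion for unique continuation]{A M\"untz criterion for the unique continuation of nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which complete Bernstein functions of the Laplacian have the unique continuation property.
The answer is a M\"untz condition on the singularities of the symbol, and it applies to every symbol of tempered growth in the slit plane.
We obtain companion criteria on Riemannian manifolds and for approximation by solutions, and we show that unique continuation can fail for completely monotone kernels arbitrarily close to that of the fractional Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about a rigidity property of nonlocal operators. The model is the fractional Laplacian with exponent $0<s<1$ in dimension $d\ge1$,
\[
(-\Delta)^su(x)=\frac12\int_{\R^d}\bigl(2u(x)-u(x+y)-u(x-y)\bigr)\frac{c_{d,s}}{|y|^{d+2s}}\dif y .
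\]
For $L=(-\Delta)^s$, every nonempty open set $U$ and every $u\in L^2$, one has
\begin{equation}\label{eqUCP}
u=Lu=0\ \text{ in }U\quad\Longrightarrow\quad u=0 .
\end{equation}
When \eqref{eqUCP} holds for all $u\in L^2$, we say that $L$ has the \emph{unique continuation property from $U$}. An operator that has it from every nonempty open set is called \emph{antilocal}.

The antilocality of $(-\Delta)^s$ goes back to M.~Riesz~\cite{Riesz}, and that of $(1-\Delta)^{1/2}$ to Reeh and Schlieder~\cite{RS}. Other powers, and symbols with a similar branching, were treated in \cite{SG,Masuda,Murata,Liess}; see also the account of convolution operators in \cite{HJ}. Proofs based on the extension problem were later given in \cite{FF,Ruland}. Property \eqref{eqUCP} is the key to the solution of the fractional Calder\'on problem by Ghosh, Salo and Uhlmann~\cite{GSU}, and by duality it yields approximation theorems of the kind discovered by Dipierro, Savin and Valdinoci~\cite{DSV}. It has since been established for powers of elliptic operators with variable coefficients~\cite{GLX}, for the logarithmic Laplacian~\cite{CHW} and, very recently, by Lin and Liu~\cite{LL} for finite sums of fractional powers of an elliptic operator.

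These results give sufficient conditions, and they leave open the problem of deciding from its symbol whether a given operator is antilocal. A natural class for this problem consists of the operators $\psi(-\Delta)$, where $\psi$ is a \emph{complete Bernstein function}:
\begin{equation}\label{eqCBF}
\psi(\lambda)=a+b\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+m^2}\dif\rho(m),
\end{equation}
with $a,b\ge0$ and a nonnegative measure $\rho$ such that $\int(1+m^2)^{-1}\dif\rho<\infty$; see \cite{SSV}. Like the fractional Laplacian, all of them are Dirichlet-to-Neumann maps of extension problems~\cite{KM}.

The closest general result is due to Berger and Schilling~\cite{BS}. They prove that a L\'evy operator is antilocal if and only if the small translates of its L\'evy measure span a dense set of measures outside each ball around the origin, and they verify this condition for the fractional Laplacian. In their counterexamples, the L\'evy density vanishes on some ball or agrees there with a polynomial or an exponential. To our knowledge, no explicit criterion was available for the class \eqref{eqCBF}, even when $d=1$.

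We give such a criterion for a larger class of symbols, in which positivity plays no role.

\begin{definition}
A holomorphic function $\psi\colon\CC\setminus(-\infty,0]\to\CC$ is \emph{admissible} if there exist $C>0$ and an integer $N\ge1$ such that
\begin{equation}\label{eqGrowth}
|\psi(z^2)|\le C(1+|z|)^N\Bigl(\frac{|z|}{|\Re z|}\Bigr)^N\quad\text{whenever }\Re z\ne0 .
\end{equation}
Its \emph{singular set} is
\[
S(\psi)=\bigl\{m>0:\ \psi\text{ has no holomorphic extension to a neighborhood of }-m^2\bigr\}.
\]
\end{definition}

An extension is required to agree with $\psi$ on both sides of the cut. For $u\in L^2(\R^d)$, we denote by $\psi(-\Delta)u$ the tempered distribution with Fourier transform $\psi(|\xi|^2)\widehat u(\xi)$. Every complete Bernstein function is admissible, and its singular set is the support of $\rho$; see Section~\ref{sectionCBF}. The following symbols show the range of possibilities:
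\begin{enumerate}
\item \emph{Branched symbols}: For $(1+\lambda)^s$, for $\log(1+\lambda)$, and for any nontrivial linear combination of positive noninteger powers of $\lambda$, the singular set contains a half-line.
\item \emph{Finite depth}: The Dirichlet-to-Neumann map of a slab has symbol $\sqrt\lambda\tanh\sqrt\lambda$, with singular set $\{\pi(k+1/2):k\ge0\}$.
\item \emph{Lacunary symbols}: The function $\sum_{k\ge0}2^{sk}\lambda/(\lambda+2^k)$ is comparable to $\lambda$ near zero and to $\lambda^s$ near infinity. Its singular set is $\{2^{k/2}:k\ge0\}$.
\end{enumerate}

Our main result says that the size of the singular set decides the question. Sums of positive numbers over uncountable sets are infinite.

\begin{theorem}\label{theoremEuclidean}
Let $d\ge1$ and let $\psi$ be admissible. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\psi(-\Delta)$ is antilocal in $\R^d$;
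\item $\psi(-\Delta)$ has the unique continuation property from some bounded open set;
\item the singular set satisfies
\begin{equation}\label{eqMuntz}
\sum_{m\in S(\psi)}\frac{m}{1+m^2}=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

One recognizes in \eqref{eqMuntz} the M\"untz--Sz\'asz condition for the completeness of the functions $\e^{-mt}$ in $L^2(0,\infty)$. The first two examples above are thus antilocal, and the third is not. For the class \eqref{eqCBF}, the answer reads as follows.

\begin{corollary}\label{corollaryCBF}
Let $\psi$ be given by \eqref{eqCBF}. Then $\psi(-\Delta)$ fails to be antilocal in $\R^d$ if and only if $\rho$ is concentrated on a countable set $\{m_k\}$ with $\sum_k m_k/(1+m_k^2)<\infty$.
\end{corollary}

The dimension, the order of the operator and the weights of the atoms are all irrelevant. As a consequence, the theorem of Riesz is unstable under small and very regular perturbations of the kernel.

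\begin{theorem}\label{theoremUnstable}
Let $d\ge1$, $0<s<1$ and $\epsilon>0$. There exists a kernel $K$, which is a completely monotone function of $|y|$ and satisfies
\[
(1-\epsilon)\frac{c_{d,s}}{|y|^{d+2s}}\le K(y)\le(1+\epsilon)\frac{c_{d,s}}{|y|^{d+2s}}\quad\text{for every }y\ne0,
\]
with the following property. For every $R>0$, some nonzero $u\in\bigcap_kH^k(\R^d)$ satisfies
\[
u(x)=\int_{\R^d}\bigl(2u(x)-u(x+y)-u(x-y)\bigr)K(y)\dif y=0\quad\text{for every }x\in B_R .
\]
\end{theorem}

The proof of Theorem~\ref{theoremEuclidean} recovers the symbol from a counterexample by a division. If $u$ violates \eqref{eqUCP}, we construct a nonzero measure $\sigma$ on the half-line (Section~\ref{sectionReduction}) and prove that
\[
\int\frac{\psi(\xi^2)}{\xi^2-z^2}\dif\sigma(\xi)=\psi(z^2)\int\frac{\dif\sigma(\xi)}{\xi^2-z^2}
\]
(Section~\ref{sectionQuotient}). Both integrals are holomorphic across the positive imaginary axis. Each singularity of the symbol is therefore a zero of a Cauchy transform, and such zeros are sparse. Conversely, a sparse set of singularities can be cancelled by a multiplier whose effect on supports is under control (Section~\ref{sectionCounterexamples}).

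The argument does not need translation invariance. Let $M$ be a complete connected smooth Riemannian manifold without boundary, let $\mu$ be a measure on $M$ with a smooth positive density, and let $A=-\Div_\mu\nabla$ be the corresponding nonnegative Laplacian. This includes the operators $-\Div(a\nabla)$ in $\R^d$ with smooth, symmetric and uniformly elliptic coefficients. We define $\psi(A)$ by the spectral theorem, after giving $\psi(0)$ any fixed value.

\begin{theorem}\label{theoremManifold}
Let $\psi$ be admissible.
\begin{enumerate}[\rm(i)]
\item If \eqref{eqMuntz} holds, then $\psi(A)$ is antilocal.
\item If $\sum_{m\in S(\psi)}1/m<\infty$, then for every nonempty open set $V\subset M$ there exists a nonzero $u\in C_c^\infty(V)$ with $\psi(A)u\in C_c^\infty(V)$.
\item If the spectrum of $A$ avoids an interval $(0,\epsilon)$, then $\psi(A)$ is antilocal if and only if
\begin{equation}\label{eqMuntzCompact}
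\sum_{m\in S(\psi)}\frac1m=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Part (iii) gives the full answer on compact manifolds and on hyperbolic spaces. Conditions \eqref{eqMuntz} and \eqref{eqMuntzCompact} differ only for singular sets that accumulate at zero. Thus the geometry matters only through the behavior of the symbol at low frequencies, where we do not have a criterion for all manifolds:

\begin{openproblem}
Suppose that \eqref{eqMuntzCompact} holds and \eqref{eqMuntz} fails. On which complete manifolds is $\psi(A)$ antilocal?
\end{openproblem}

Condition \eqref{eqMuntzCompact} also has a meaning in $\R^d$. It characterizes the operators of the form \eqref{eqCBF} whose solutions approximate arbitrary functions, as those of the fractional Laplacian do~\cite{DSV,GSU}.

\begin{theorem}\label{theoremRunge}
Let $\psi\not\equiv0$ be a complete Bernstein function. Let $\Omega,W\subset\R^d$ be disjoint nonempty open sets, with $\Omega$ bounded. The set
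\[
\bigl\{v|_\Omega:\ v\in L^2(\R^d),\ \psi(-\Delta)v=0\text{ in }\Omega,\ v=0\text{ outside }\Omega\cup W\bigr\}
\]
is dense in $L^2(\Omega)$ if and only if \eqref{eqMuntzCompact} holds.
\end{theorem}

Finally, one may ask whether Theorem~\ref{theoremEuclidean} extends to all Bernstein functions, that is, to the generators of all subordinate Brownian motions. It does not: in that class, the equivalence between (i) and (ii) already breaks down.

\begin{theorem}\label{theoremRadius}
There exists a Bernstein function $\psi$ such that, in every dimension, $\psi(-\Delta)$ has the unique continuation property from $B_R$ when $R>1$ and does not have it when $R<1$.
\end{theorem}

\begin{openproblem}
For a general Bernstein function $\psi$, express in terms of $\psi$ the infimum of the radii of the balls from which unique continuation holds.
\end{openproblem}

\section{Reduction to measures on the half-line}\label{sectionReduction}

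We work on $(M,\mu)$ as above and write $\langle u,v\rangle=\int_Mu\overline v\dif\mu$. The operator $A$ is essentially self-adjoint on $C_c^\infty(M)$, and waves have finite speed of propagation \cite{Chernoff,CGT}: for every $\phi\in C_c^\infty(M)$ and $t\in\R$,
\begin{equation}\label{eqSpeed}
\supp\bigl(\cos(t\sqrt A)\phi\bigr)\subset\{x\in M:\dist(x,\supp\phi)\le|t|\}.
\end{equation}
The set on the right is compact because $M$ is complete. If $b$ is a bounded Borel function, then $b(\sqrt A)\phi$ lies in the domain of every power of $A$, so it is smooth by elliptic regularity.

Let $E$ be the spectral resolution of $\sqrt A$. To $u\in L^2(M)$ and $\phi\in C_c^\infty(M)$ we associate the complex measure
\[
\sigma_{u,\phi}=\langle E(\cdot)u,\phi\rangle\quad\text{on }[0,\infty).
\]
Its moments are finite, since $\int(1+\xi^2)^k\dif|\sigma_{u,\phi}|\le\|u\|_{L^2}\|(1+A)^k\phi\|_{L^2}$. For a polynomially bounded Borel function $\psi$ on $[0,\infty)$, the distribution $\psi(A)u$ is defined by
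\[
\langle\psi(A)u,\phi\rangle=\int\psi(\xi^2)\dif\sigma_{u,\phi}(\xi).
\]
In $\R^d$ this agrees with the definition by the Fourier transform.

\begin{proposition}\label{propositionReduction}
Let $\psi$ be a polynomially bounded Borel function, and let $u\in L^2(M)$ be nonzero with $u=\psi(A)u=0$ in an open set $U$. Let $V\subset U$ be a nonempty open set with $\dist(V,M\setminus U)\ge\delta>0$. Then there exists $\phi\in C_c^\infty(V)$ such that $\sigma=\sigma_{u,\phi}$ is nonzero and
\begin{equation}\label{eqGap}
\int\cos(t\xi)\dif\sigma(\xi)=\int\cos(t\xi)\,\psi(\xi^2)\dif\sigma(\xi)=0\quad\text{for every }|t|<\delta .
\end{equation}
\end{proposition}

To choose $\phi$ we pass to an elliptic equation in one more variable, which is a classical device in this subject; compare \cite{Masuda}.

\begin{lemma}\label{lemmaNonzero}
If $u\in L^2(M)$ is nonzero and $V\subset M$ is open and nonempty, then $\sigma_{u,\phi}\ne0$ for some $\phi\in C_c^\infty(V)$.
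\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaNonzero}]
The function $w(y,\cdot)=\e^{-y\sqrt A}u$ solves the elliptic equation $\partial_y^2w-Aw=0$ in the connected manifold $(0,\infty)\times M$, and
\[
\langle w(y,\cdot),\phi\rangle=\int\e^{-y\xi}\dif\sigma_{u,\phi}(\xi).
\]
If $\sigma_{u,\phi}=0$ for all $\phi\in C_c^\infty(V)$, then $w$ vanishes in $(0,\infty)\times V$. By Aronszajn's theorem~\cite{Aronszajn}, a solution of a second order elliptic equation with smooth real coefficients on a connected manifold is zero as soon as it vanishes on a nonempty open set. Hence $w=0$, and letting $y\to0$ we get $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionReduction}]
Take $\phi$ from Lemma~\ref{lemmaNonzero}. For $|t|<\delta$, the function $\phi_t=\cos(t\sqrt A)\phi$ belongs to $C_c^\infty(U)$ by \eqref{eqSpeed}, so that
\[
\langle u,\phi_t\rangle=\langle\psi(A)u,\phi_t\rangle=0 .
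\]
This is \eqref{eqGap}, because $\sigma_{u,\phi_t}=\cos(t\xi)\,\sigma$.
\end{proof}

\section{The symbol as a quotient of Cauchy transforms}\label{sectionQuotient}

In this section $\psi$ is admissible, and $\sigma$ is a nonzero complex measure on $[0,\infty)$ that has finite moments of all orders and satisfies \eqref{eqGap}. We set $f(z)=\psi(z^2)$ and, for $z\in\CC\setminus\R$,
\begin{equation}\label{eqCauchy}
F(z)=\int\frac{\dif\sigma(\xi)}{\xi^2-z^2},\qquad G(z)=\int\frac{f(\xi)}{\xi^2-z^2}\dif\sigma(\xi).
\end{equation}
The three functions $f$, $F$ and $G$ are even.

\begin{proposition}\label{propositionZeros}
The function $F$ is not identically zero in the upper half-plane, $F(im)=0$ for every $m\in S(\psi)$, and
\begin{equation}\label{eqBlaschke}
\sum_{m\in S(\psi)}\frac m{1+m^2}<\infty .
\end{equation}
\end{proposition}

We use two classical properties of a bounded holomorphic function $g\not\equiv0$ in the upper half-plane \cite[Chapter~II]{Garnett}. Its zeros $z_k$ satisfy the Blaschke condition $\sum\Im z_k/(1+|z_k|^2)<\infty$. Moreover, if $g$ is continuous up to the boundary, then
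\[
\int_\R\frac{\log|g(x)|}{1+x^2}\dif x>-\infty ,
\]
so that $g$ cannot decay exponentially along the boundary. A related uniqueness theorem of Carlson type is applied to fractional powers in \cite{FKU}, and resolvents are also used in \cite{LL}.

\begin{lemma}\label{lemmaIdentity}
We have $G(z)=f(z)F(z)$ whenever $\Re z\ne0$ and $\Im z\ne0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaIdentity}]
For $\Im z>0$ we have $\int_0^\infty\e^{itz}\cos(t\xi)\dif t=-iz/(\xi^2-z^2)$, whence
\begin{equation}\label{eqLaplace}
-izF(z)=\int_0^\infty\e^{itz}\Bigl(\int\cos(t\xi)\dif\sigma(\xi)\Bigr)\dif t .
\end{equation}
The same formula holds for $G$, with $f\sigma$ in place of $\sigma$. The inner integrals are bounded, and they vanish for $t<\delta$ by \eqref{eqGap}. Since $F$ and $G$ are even, we obtain
\begin{equation}\label{eqDecay}
|F(z)|+|G(z)|\le C\e^{-\delta|\Im z|}\quad\text{for }|\Im z|\ge1 .
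\end{equation}

For $\Re z>0$, consider
\[
h(z)=\int\frac{f(\xi)-f(z)}{\xi^2-z^2}\dif\sigma(\xi).
\]
For each $\xi\ge0$ the integrand is holomorphic in $z$, as the singularity at $z=\xi$ is removable. Fix $0<\epsilon\le1$ and let $\Re z\ge\epsilon$, so that $|\xi+z|\ge\epsilon$. If $|\xi-z|\ge\epsilon/2$, then the integrand is bounded by $2\epsilon^{-2}(|f(\xi)|+|f(z)|)$. If $|\xi-z|<\epsilon/2$, then the maximum principle for $\zeta\mapsto(f(\zeta)-f(z))/(\zeta-z)$ bounds it by
\[
4\epsilon^{-2}\max_{|\zeta-z|\le\epsilon/2}|f(\zeta)| .
\]
By \eqref{eqGrowth}, in both cases the bound is at most $C_\epsilon(1+\xi)^N(1+|z|)^{2N}$. It follows that $h$ is holomorphic for $\Re z>0$ and that $z^{-2N}h(z)$ is bounded for $\Re z\ge1$.

Off the real axis we have $h=G-fF$. By \eqref{eqGrowth} and \eqref{eqDecay}, the function $z^{-2N}h(z)$ therefore decays exponentially along the line $\Re z=1$. Hence it vanishes identically, and $h=0$ in the right half-plane. The case $\Re z<0$ follows by evenness.
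\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionZeros}]
The Laplace transform is injective, and a measure on $[0,\infty)$ is determined by its cosine transform. Thus \eqref{eqLaplace} shows that $F\not\equiv0$ in the upper half-plane.

Suppose that $F(im)\ne0$ for some $m>0$. By Lemma~\ref{lemmaIdentity}, the quotient $G/F$ is a holomorphic extension of $f$ to a neighborhood of $im$. As $z\mapsto z^2$ is conformal near $im$, the function $\psi$ extends to a neighborhood of $-m^2$, and so $m\notin S(\psi)$.

It remains to count the zeros of $F$. The function
\begin{equation}\label{eqPartial}
2zF(z)=\int\Bigl(\frac1{\xi-z}+\frac1{-\xi-z}\Bigr)\dif\sigma(\xi)
\end{equation}
is the Cauchy transform of a finite complex measure on $\R$. It is therefore a linear combination of four holomorphic functions $g_1,\dots,g_4$ with nonnegative imaginary part in the upper half-plane. Since $1/(g_j+i)$ and $g_j/(g_j+i)$ are bounded there, so is
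\[
zF(z)\prod_{j=1}^4\frac1{g_j(z)+i}.
\]
This function is not identically zero and vanishes at $im$ for every $m\in S(\psi)$. The Blaschke condition gives \eqref{eqBlaschke}.
\end{proof}

\section{Counterexamples for sparse singular sets}\label{sectionCounterexamples}

We now go in the opposite direction, keeping the notation $f(z)=\psi(z^2)$. The first construction is specific to $\R^d$.

\begin{proposition}\label{propositionEuclidean}
Let $\psi$ be admissible and assume \eqref{eqBlaschke}. For every $R>0$, there exists a nonzero $u\in\bigcap_kH^k(\R^d)$ such that $u=\psi(-\Delta)u=0$ in $B_R$.
\end{proposition}

The bound \eqref{eqGrowth} degenerates on the imaginary axis. The next lemma removes this degeneracy at points of holomorphy.

\begin{lemma}\label{lemmaDisc}
Let $g$ be holomorphic near the closed disc with center $z$ and radius $r$, and suppose that $|g(\zeta)|\,|\Re\zeta|^N\le K$ on its boundary. Then $|g(z)|\le K(2/r)^N$.
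\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaDisc}]
Let $q(w)=\frac r2w^2+(\Re z)w+\frac r2$. For $|w|=1$ we have $|q(w)|=|\Re(z+rw)|$. Apply the maximum principle to $g(z+rw)q(w)^N$ and evaluate at $w=0$.
\end{proof}

\begin{lemma}\label{lemmaPoles}
If \eqref{eqBlaschke} holds, then $f$ extends to an even meromorphic function in $\CC\setminus\{0\}$. Its poles are among the points $\pm im$ with $m\in S(\psi)$, and they have order at most $N$. If $\sum_{m\in S(\psi)}1/m<\infty$, then the singularity at $0$ is removable.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaPoles}]
By \eqref{eqBlaschke}, the set $S(\psi)$ has no accumulation point in $(0,\infty)$. The definition of $S(\psi)$ then shows that $f$ extends holomorphically to $\CC\setminus\{0\}$, apart from isolated singularities at the points $\pm im$. For $z$ near $im$, Lemma~\ref{lemmaDisc} with $r=|z-im|/2$ gives $|f(z)|\le C|z-im|^{-N}$.

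Under the last assumption, $0$ is an isolated singularity as well. Then \eqref{eqGrowth} and Lemma~\ref{lemmaDisc} with $r=|z|/2$ show that $f$ is bounded near $0$.
\end{proof}

We pass from one to $d$ variables by superposing plane waves.

\begin{lemma}\label{lemmaWaves}
Let $\Phi\colon\R\to\CC$ be measurable, with $|\Phi(\xi)|\le C_k|\xi|^d(1+|\xi|)^{-k}$ for every $k$, and set
\[
T\Phi(x)=\int_{\Sph}\int_\R\Phi(\xi)\,\e^{i\xi x\cdot\omega}\dif\xi\dif\omega .
\]
Then $T\Phi\in\bigcap_kH^k(\R^d)$, and $T\Phi=0$ only if $\Phi$ is odd almost everywhere. For every polynomially bounded Borel function $\psi$, we have $\psi(-\Delta)T\Phi=T(f\Phi)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaWaves}]
In polar coordinates,
\[
T\Phi(x)=\int_{\R^d}\frac{\Phi(|\zeta|)+\Phi(-|\zeta|)}{|\zeta|^{d-1}}\,\e^{ix\cdot\zeta}\dif\zeta .
\]
The quotient is bounded and rapidly decreasing. Since $f$ is even, all the assertions follow.
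\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionEuclidean}]
By \eqref{eqBlaschke}, the Blaschke product
\[
B(z)=\prod_{m\in S(\psi),\,m\le1}\Bigl(\frac{z-im}{z+im}\Bigr)^N\prod_{m\in S(\psi),\,m>1}\Bigl(\frac{im-z}{im+z}\Bigr)^N
\]
converges locally uniformly in $\{\Im z\ge0\}\setminus\{0\}$. It is not identically zero and satisfies $|B|\le1$. By Lemma~\ref{lemmaPoles}, the product $Bf$ is holomorphic in the upper half-plane. We claim that
\[
|B(z)f(z)|\le C(1+|z|)^N\quad\text{for }\Im z\ge0,\ z\ne0 .
\]
When $|\Re z|\ge|z|/2$ this follows from \eqref{eqGrowth}. Otherwise $\Im z>|z|/2$, and it follows from \eqref{eqGrowth} and Lemma~\ref{lemmaDisc} with $r=|z|/2$.

Take a nonzero $\eta\in C_c^\infty(R,\infty)$ and define
\[
\Phi(z)=z^dB(z)\int_\R\e^{itz}\eta(t)\dif t .
\]
Both $\Phi$ and $f\Phi$ are holomorphic in the upper half-plane and continuous in its closure. For every $k$ they satisfy
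\[
|\Phi(z)|+|f(z)\Phi(z)|\le C_k|z|^d(1+|z|)^{-k}\e^{-R\Im z}.
\]
By Cauchy's theorem on large half-discs,
\[
\int_\R\Phi(\xi)\e^{i\xi t}\dif\xi=\int_\R f(\xi)\Phi(\xi)\e^{i\xi t}\dif\xi=0\quad\text{for }|t|\le R .
\]
By Lemma~\ref{lemmaWaves}, the function $u=T\Phi$ thus satisfies $u=\psi(-\Delta)u=0$ in $B_R$.

If $\Phi$ were odd on $\R$, then $-\Phi(-z)$ would continue it to a bounded entire function vanishing at the origin. Liouville's theorem would give $\Phi=0$, which is false. Hence $u\ne0$.
\end{proof}

The second construction works on every complete manifold. It replaces the Blaschke product by a product of sines, as is customary in M\"untz approximation on a bounded interval~\cite{LK}.

\begin{proposition}\label{propositionCompact}
Let $\psi$ be admissible with $\sum_{m\in S(\psi)}1/m<\infty$, and let $V\subset M$ be open and nonempty. There exists a nonzero $u\in C_c^\infty(V)$ with $\psi(A)u\in C_c^\infty(V)$.
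\end{proposition}

\begin{proof}
The even entire function
\[
\beta(z)=(1+z^2)\Bigl(\frac{\sin2z}{2z}\Bigr)^2
\]
has exponential type $4$, vanishes at $\pm i$, and equals $1+O(z^2)$ near $0$. We have $0\le\beta\le1$ on $\R$. Indeed, this is clear for $|x|\ge1$, while for $|x|<1$,
\[
\Bigl(\frac{\sin2x}{2x}\Bigr)^2\le\cos^2x=\frac1{1+\tan^2x}\le\frac1{1+x^2}.
\]
The Phragm\'en--Lindel\"of principle gives $|\beta(z)|\le\e^{4|\Im z|}$ in $\CC$.

Fix a point $\xi_0>0$ in the spectrum of $\sqrt A$ and a point $x_0\in V$. Choose $0<\epsilon\le1/\xi_0$ such that the closed ball of radius $3\epsilon$ around $x_0$ lies in $V$. Split $S(\psi)$ into a finite set $S_0$ and a set $S_1$ with $4N\sum_{m\in S_1}1/m\le\epsilon$. Take an even, nonnegative and nonzero $\eta\in C_c^\infty(-\epsilon,\epsilon)$, and define
\[
\Phi(z)=z^2\Bigl(\int_\R\eta(t)\cos(tz)\dif t\Bigr)\prod_{m\in S_0}(z^2+m^2)^N\prod_{m\in S_1}\beta(z/m)^N .
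\]
The product converges absolutely and locally uniformly, so $\Phi$ is entire, even, and real on $\R$. Since $\epsilon\xi_0\le1$, no factor vanishes at $\xi_0$. Thus $\Phi(\xi_0)\ne0$.

By Lemma~\ref{lemmaPoles}, the function $f\Phi$ is entire. For every $k$ we have
\[
|\Phi(z)|+|f(z)\Phi(z)|\le C_k(1+|z|)^{-k}\e^{2\epsilon|\Im z|}.
\]
The bound for $\Phi$ comes from its definition. The bound for $f\Phi$ then follows from \eqref{eqGrowth} and Lemma~\ref{lemmaDisc} with $r=1$. By the Paley--Wiener theorem, there exist even smooth functions $\alpha_1,\alpha_2$ supported in $[-2\epsilon,2\epsilon]$ such that
\[
\Phi(\sqrt A)=\int\alpha_1(t)\cos(t\sqrt A)\dif t,\qquad
\psi(A)\Phi(\sqrt A)=\int\alpha_2(t)\cos(t\sqrt A)\dif t .
\]
The value assigned to $\psi(0)$ is irrelevant here, because $\Phi(0)=0$. By \eqref{eqSpeed}, for every $\phi\in C_c^\infty(B_\epsilon(x_0))$ both $u=\Phi(\sqrt A)\phi$ and $\psi(A)u$ belong to $C_c^\infty(V)$.

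It remains to choose $\phi$ so that $u\ne0$. Since $\Phi(\xi_0)\ne0$, there exists $v\in L^2(M)$ with $w=\Phi(\sqrt A)v\ne0$. Lemma~\ref{lemmaNonzero} provides $\phi\in C_c^\infty(B_\epsilon(x_0))$ for which
\[
\sigma_{w,\phi}=\langle E(\cdot)v,\Phi(\sqrt A)\phi\rangle
\]
is nonzero. For this $\phi$ we have $u\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremManifold}]
If $\psi(A)$ is not antilocal, then Proposition~\ref{propositionReduction}, applied with a small ball $V$, produces a measure $\sigma$ as in Section~\ref{sectionQuotient}. Proposition~\ref{propositionZeros} gives \eqref{eqBlaschke}, which proves (i). Part (ii) is Proposition~\ref{propositionCompact}.

In (iii), the necessity of \eqref{eqMuntzCompact} follows from (ii) with any $V$ that is not dense. For the sufficiency, suppose again that $\psi(A)$ is not antilocal. The measure $\sigma$ now vanishes on $(0,\sqrt\epsilon)$, so $z^2F(z)$ extends holomorphically to a neighborhood of $0$. As $F\not\equiv0$, its zeros do not accumulate at $0$. By Proposition~\ref{propositionZeros}, the set $S(\psi)$ stays away from $0$ and satisfies \eqref{eqBlaschke}. Hence \eqref{eqMuntzCompact} fails.
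\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremEuclidean}]
Clearly (i) implies (ii). Proposition~\ref{propositionEuclidean} shows that (ii) implies (iii), and Theorem~\ref{theoremManifold}(i) shows that (iii) implies (i).
\end{proof}

\section{Complete Bernstein functions}\label{sectionCBF}

Corollary~\ref{corollaryCBF} follows from Theorem~\ref{theoremEuclidean} and the next identification of the singular set.

\begin{proposition}\label{propositionCBF}
The function $\psi$ in \eqref{eqCBF} is admissible, and $S(\psi)$ is the support of $\rho$ in $(0,\infty)$.
\end{proposition}

\begin{proof}
Taking the real part of $(z^2+m^2)\overline z/|z|$, we find that
\[
|z^2+m^2|\ge(|z|^2+m^2)\frac{|\Re z|}{|z|}.
\]
Hence $|\psi(z^2)|\le\psi(|z|^2)\,|z|/|\Re z|$. Since $\psi(\lambda)\le C(1+\lambda)$ for $\lambda>0$, condition \eqref{eqGrowth} holds with $N=2$.

Formula \eqref{eqCBF} extends $\psi$ across $-m^2$ whenever $m\notin\supp\rho$. Conversely, the Stieltjes inversion formula recovers $\rho$ from the jump of $\psi(\lambda)/\lambda$ across the negative axis \cite[Chapter~6]{SSV}. Thus $\rho$ vanishes near every $m\notin S(\psi)$.
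\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollaryCBF}]
A set $\{m_k\}$ with $\sum m_k/(1+m_k^2)<\infty$ is closed in $(0,\infty)$. Hence $\rho$ is concentrated on such a set exactly when its support satisfies \eqref{eqBlaschke}. Apply Proposition~\ref{propositionCBF} and Theorem~\ref{theoremEuclidean}.
\end{proof}

The perturbation in Theorem~\ref{theoremUnstable} is the trapezoidal rule for the integral representation of $\lambda^s$, which is familiar from the numerical analysis of fractional powers~\cite{BP}.

\begin{proof}[Proof of Theorem~\ref{theoremUnstable}]
Let $c=\sin(\pi s)/\pi$. For $h>0$, we compare
\[
\lambda^s=c\int_\R\frac{\lambda\,\e^{s\tau}}{\lambda+\e^\tau}\dif\tau
\qquad\text{with}\qquad
\psi_h(\lambda)=ch\sum_{k\in\Z}\frac{\lambda\,\e^{skh}}{\lambda+\e^{kh}} .
\]
The function $\psi_h$ is a complete Bernstein function, and its singular set $\{\e^{kh/2}:k\in\Z\}$ satisfies \eqref{eqBlaschke}. Proposition~\ref{propositionEuclidean} therefore provides the function $u$, and it remains to compute the kernel of $\psi_h(-\Delta)$.

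Let $Y(|y|)$ be the integrable fundamental solution of $1-\Delta$ in $\R^d$. For $d=1$ we have $Y(r)=\e^{-r}/2$. For $d\ge2$, $Y(r)$ is a positive multiple of
\[
r^{1-d/2}\int_0^\infty\e^{-r\cosh t}\cosh\bigl((d/2-1)t\bigr)\dif t .
\]
In both cases $Y$ is completely monotone, and
\[
\frac{|\xi|^2}{|\xi|^2+m^2}=\int_{\R^d}\bigl(1-\cos(y\cdot\xi)\bigr)\,m^dY(m|y|)\dif y .
\]
By Tonelli's theorem, $\psi_h(|\xi|^2)=\int(1-\cos(y\cdot\xi))K(y)\dif y$, where
\[
K(y)=ch\sum_{k\in\Z}\e^{(s+d/2)kh}\,Y(\e^{kh/2}|y|)
=\frac c{|y|^{d+2s}}\;h\sum_{k\in\Z}\Theta(kh+2\log|y|)
\]
and $\Theta(\tau)=\e^{(s+d/2)\tau}Y(\e^{\tau/2})$. The first expression shows that $K$ is completely monotone in $|y|$. The same computation for $\lambda^s$ gives $c_{d,s}=c\int_\R\Theta$.

The functions $Y(r)$ and $rY'(r)$ decay exponentially at infinity and are $O(r^{1-d})$ at the origin. Hence $\Theta$ and $\Theta'$ are integrable, and for every $\tau\in\R$,
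\[
\Bigl|h\sum_{k\in\Z}\Theta(kh+\tau)-\int_\R\Theta\Bigr|\le h\int_\R|\Theta'| .
\]
The required bounds on $K$ follow by taking $h$ small.
\end{proof}

\section{Approximation by solutions}

Approximation in a bounded set only requires unique continuation for compactly supported functions. For these, the Euclidean space behaves like a compact manifold.

\begin{proposition}\label{propositionCompactSupport}
Let $\psi$ be admissible and assume \eqref{eqMuntzCompact}. If $u\in L^2(\R^d)$ has compact support and $u=\psi(-\Delta)u=0$ in a nonempty open set, then $u=0$.
\end{proposition}

\begin{proof}
Suppose that $u\ne0$. Take $\sigma=\sigma_{u,\phi}$ from Proposition~\ref{propositionReduction}, and define $F$ by \eqref{eqCauchy}. In view of \eqref{eqMuntzCompact} and Proposition~\ref{propositionZeros}, there is a sequence $m_k\downarrow0$ with $F(im_k)=0$.

By Plancherel's theorem, $\sigma$ has the density
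\[
p(\xi)=(2\pi)^{-d}\,\xi^{d-1}\int_{\Sph}\widehat u(\xi\omega)\overline{\widehat\phi(\xi\omega)}\dif\omega .
\]
This function extends to an entire function, because $u$ and $\phi$ have compact support. In \eqref{eqPartial}, the integral over $[1,\infty)$ is holomorphic near $z=0$. For the remaining part, we write
\[
\int_0^1\frac{p(\xi)}{\xi\mp im}\dif\xi
=\int_0^1\frac{p(\xi)-p(\pm im)}{\xi\mp im}\dif\xi+p(\pm im)\Bigl(\log(1\mp im)-\log m\pm\frac{i\pi}2\Bigr).
\]
It follows that, for small $m>0$,
\[
mF(im)=P(m)+Q(m)\log m,
\]
where $P$ and $Q$ are holomorphic near $0$. If $Q\not\equiv0$, then $\log m_k=-P(m_k)/Q(m_k)$ for large $k$. This is impossible, since a meromorphic function is either bounded near $0$ or grows at least like $1/|m|$. Hence $Q\equiv0$. Then $P(m_k)=0$ gives $P\equiv0$, so $F$ vanishes in the upper half-plane. This contradicts Proposition~\ref{propositionZeros}.
\end{proof}

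We can now follow the duality argument of \cite{GSU}.

\begin{proof}[Proof of Theorem~\ref{theoremRunge}]
Write $L=\psi(-\Delta)$, and note that $\psi$ is positive and nondecreasing on $(0,\infty)$.

If \eqref{eqMuntzCompact} fails, Proposition~\ref{propositionCompact} gives a nonzero $u\in C_c^\infty(\Omega)$ with $Lu\in C_c^\infty(\Omega)$. Then $Lu\ne0$, and $\langle v,Lu\rangle=\langle Lv,u\rangle=0$ for every $v\in L^2(\R^d)$ with $Lv=0$ in $\Omega$. Thus density fails.

Assume now \eqref{eqMuntzCompact}. Let $\mathcal E(v,w)=\langle L^{1/2}v,L^{1/2}w\rangle$, and let $X$ be the space of functions in the domain of $L^{1/2}$ that vanish almost everywhere outside $\Omega$. For $v\in X$ we have $|\widehat v|^2\le|\Omega|\,\|v\|_{L^2}^2$. Choosing $r>0$ with $(2\pi)^{-d}|B_r||\Omega|\le1/2$, we get
\[
\mathcal E(v,v)\ge\tfrac12\psi(r^2)\|v\|_{L^2}^2 .
\]
Hence $(X,\mathcal E)$ is a Hilbert space, and it contains $C_c^\infty(\Omega)$.

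For each $\phi\in C_c^\infty(W)$, there exists $v_\phi\in\phi+X$ with $\mathcal E(w,v_\phi)=0$ for all $w\in X$. The restriction of $v_\phi$ to $\Omega$ belongs to the set in the statement. Let $g\in L^2(\Omega)$ be orthogonal to all these restrictions, and let $u\in X$ satisfy $\mathcal E(u,w)=\langle g,w\rangle$ for all $w\in X$. Then
\[
0=\langle g,v_\phi-\phi\rangle=\mathcal E(u,v_\phi-\phi)=-\mathcal E(u,\phi)\quad\text{for every }\phi\in C_c^\infty(W).
\]
Thus $u=Lu=0$ in $W$, and Proposition~\ref{propositionCompactSupport} gives $u=0$. It follows that $g$ is orthogonal to $C_c^\infty(\Omega)$, so $g=0$.
\end{proof}

\section{A Bernstein function with a critical radius}

The example in Theorem~\ref{theoremRadius} comes from a kernel on the line that contains a term which is odd about the point $t=1$. Let $\gamma(t)=\sinh t/\cosh^2t$.

\begin{proposition}\label{propositionBernstein}
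There exist $\Lambda,\kappa>0$ such that the function
\[
\nu(t)=\Lambda\e^{-\kappa|t|}+\gamma(|t|-1)
\]
is nonnegative, and the formula $\psi(\xi^2)=\int_\R(1-\cos t\xi)\,\nu(t)\dif t$ defines a bounded Bernstein function $\psi$.
\end{proposition}

\begin{proof}
The poles of $t\mapsto\gamma(t-1)$ are the points $1+i\pi(k+1/2)$ with $k\in\Z$. Since $\pi/2>1$, we may choose $\theta\in(\pi/2,\pi)$ such that none of them lies in the sector $|\arg t|\le\theta/2$. The function $H(y)=\gamma(\sqrt y-1)$ is then holomorphic in the sector $|\arg y|<\theta$ and continuous in its closure, where it satisfies
\[
|H(y)|\le C\e^{-c\sqrt{|y|}}\quad\text{and}\quad|H(y)-H(0)|\le C\sqrt{|y|}.
\]
Let $\Gamma$ be the boundary of this sector, oriented upwards, and set
\[
k_0(\tau)=\frac1{2\pi i}\int_\Gamma\e^{\tau y}H(y)\dif y\quad\text{for }\tau>0 .
\]
This function is real by symmetry. Fubini's theorem and Cauchy's formula give
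\[
H(y)=\int_0^\infty\e^{-\tau y}k_0(\tau)\dif\tau\quad\text{for }y>0 .
\]

We claim that, for some $\kappa>0$,
\begin{equation}\label{eqDensity}
|k_0(\tau)|\le C\tau^{-3/2}\e^{-\kappa^2/(4\tau)}\quad\text{for every }\tau>0 .
\end{equation}
Since $\int_\Gamma\e^{\tau y}\dif y=0$, we may replace $H$ by $H-H(0)$ in the definition of $k_0$. This gives $|k_0(\tau)|\le C\tau^{-3/2}$, which settles the case $\tau\ge1$. For $\tau<1$, we move the contour to $\Gamma+\epsilon/\tau^2$. On that contour $|y|\ge\epsilon\sin\theta/\tau^2$, and we obtain
\[
|k_0(\tau)|\le\frac C\tau\exp\Bigl(\frac{\epsilon-c\sqrt{\epsilon\sin\theta}}\tau\Bigr).
\]
The exponent is negative for small $\epsilon>0$, and \eqref{eqDensity} follows.

Recall the subordination formula
\[
\e^{-\kappa|t|}=\frac\kappa{2\sqrt\pi}\int_0^\infty\e^{-\tau t^2}\tau^{-3/2}\e^{-\kappa^2/(4\tau)}\dif\tau .
\]
Together with \eqref{eqDensity}, it shows that for large $\Lambda$ we have $\nu(t)=\int_0^\infty\e^{-\tau t^2}k(\tau)\dif\tau$ with $k\ge0$. Therefore
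\[
\psi(\lambda)=\int_0^\infty\bigl(1-\e^{-\lambda/(4\tau)}\bigr)\sqrt{\pi/\tau}\;k(\tau)\dif\tau .
\]
This is a Bernstein function, and it is bounded by $\|\nu\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremRadius}]
We take $\psi$ from Proposition~\ref{propositionBernstein}. On the line, the multiplier $\psi(\xi^2)$ acts as $v\mapsto\|\nu\|_{L^1}v-\nu*v$.

Let $R<1$. Since $\gamma$ is odd,
\begin{equation}\label{eqOdd}
\nu(t-1)+\nu(t+1)=2\Lambda\e^{-\kappa}\cosh(\kappa t)\quad\text{for }|t|<1 .
\end{equation}
Take an even nonzero $\eta\in C_c^\infty(R-1,1-R)$, and let
\[
v(t)=\partial_t^{2d}(\kappa^2-\partial_t^2)\bigl(\eta(t-1)+\eta(t+1)\bigr).
\]
Then $v$ is even, nonzero, and vanishes on $[-R,R]$. By \eqref{eqOdd}, the function $\nu*v$ also vanishes on $[-R,R]$. Write $v(t)=\int_\R\Phi(\xi)\e^{i\xi t}\dif\xi$. The function $\Phi$ is even, nonzero, and satisfies the bound in Lemma~\ref{lemmaWaves}. Hence $u=T\Phi$ is nonzero, and $u=\psi(-\Delta)u=0$ in $B_R$.

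Let now $R>1$, and suppose that a nonzero $u\in L^2(\R^d)$ satisfies $u=\psi(-\Delta)u=0$ in $B_R$. Fix $1<\delta<R$ and apply Proposition~\ref{propositionReduction} with $V=B_{R-\delta}$. The function $v(t)=\int\cos(t\xi)\dif\sigma(\xi)$ is even, nonzero, and bounded together with all its derivatives. By \eqref{eqGap}, we have $v=\nu*v=0$ in $(-\delta,\delta)$.

Set $w=\kappa^2v-v''$. The functions $w$, $\nu*w$ and $\e^{-\kappa|\cdot|}*w=2\kappa v$ all vanish in $(-\delta,\delta)$. For $|t|<\delta$ we thus have
\[
0=\int_\R\gamma(|t-y|-1)\,w(y)\dif y=\int_\delta^\infty\bigl(\gamma(y-1-t)+\gamma(y-1+t)\bigr)w(y)\dif y .
\]
Let $q$ be the odd function with $q(y)=w(y+1)$ for $y>0$. Because $\delta>1$, it vanishes near the origin and is smooth. The last identity says that $\gamma*q=0$ in $(-\delta,\delta)$.

The function $\gamma*q$ is holomorphic in the strip $|\Im t|<\pi/2$, so it vanishes on $\R$. Since $\gamma=-\sech'$, we get $\sech*\,q'=0$. The Fourier transform of $\sech$ has no zeros and $q'$ is bounded, so $q'=0$ by Wiener's Tauberian theorem. Hence $q=0$, and then $w=0$ on $\R$. Thus $v$ solves $v''=\kappa^2v$ and vanishes near the origin. This gives $v=0$, a contradiction.
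\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronszajn} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{BS} D.~Berger and R.~L. Schilling, \emph{On the unique continuation principle for a class of translation invariant nonlocal operators}, arXiv:2604.02357.

\bibitem{BP} A.~Bonito and J.~E. Pasciak, \emph{Numerical approximation of fractional powers of elliptic operators}, Math. Comp. \textbf{84} (2015), 2083--2110.

\bibitem{CGT} J.~Cheeger, M.~Gromov, and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{CHW} H.~Chen, D.~Hauer, and T.~Weth, \emph{An extension problem for the logarithmic Laplacian}, arXiv:2312.15689.

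\bibitem{Chernoff} P.~R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem{DSV} S.~Dipierro, O.~Savin, and E.~Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. \textbf{19} (2017), 957--966.

\bibitem{FF} M.~M. Fall and V.~Felli, \emph{Unique continuation property and local asymptotics of solutions to fractional elliptic equations}, Comm. Partial Differential Equations \textbf{39} (2014), 354--397.

\bibitem{FKU} A.~Feizmohammadi, K.~Krupchyk, and G.~Uhlmann, \emph{Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds}, arXiv:2407.16866.

\bibitem{Garnett} J.~B. Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{GLX} T.~Ghosh, Y.-H. Lin, and J.~Xiao, \emph{The Calder\'on problem for variable coefficients nonlocal elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 1923--1961.

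\bibitem{GSU} T.~Ghosh, M.~Salo, and G.~Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020), 455--475.

\bibitem{HJ} V.~Havin and B.~J\"oricke, \emph{The uncertainty principle in harmonic analysis}, Springer, Berlin, 1994.

\bibitem{KM} M.~Kwa\'snicki and J.~Mucha, \emph{Extension technique for complete Bernstein functions of the Laplace operator}, J. Evol. Equ. \textbf{18} (2018), 1341--1379.

\bibitem{Liess} O.~Liess, \emph{Antilocality of complex powers of elliptic differential operators with analytic coefficients}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{9} (1982), 1--26.

\bibitem{LL} Y.-H. Lin and H.~Liu, \emph{Sharp entanglement and decay thresholds for fractional elliptic operators}, arXiv:2611.34585.

\bibitem{LK} W.~A.~J. Luxemburg and J.~Korevaar, \emph{Entire functions and M\"untz--Sz\'asz type approximation}, Trans. Amer. Math. Soc. \textbf{157} (1971), 23--37.

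\bibitem{Masuda} K.~Masuda, \emph{Anti-locality of the one-half power of elliptic differential operators}, Publ. Res. Inst. Math. Sci. \textbf{8} (1972), 207--210.

\bibitem{Murata} M.~Murata, \emph{Anti-locality of certain functions of the Laplace operator}, J. Math. Soc. Japan \textbf{25} (1973), 556--564.

\bibitem{RS} H.~Reeh and S.~Schlieder, \emph{Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern}, Nuovo Cimento \textbf{22} (1961), 1051--1068.

\bibitem{Riesz} M.~Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) \textbf{9} (1938), 1--42.

\bibitem{Ruland} A.~R\"uland, \emph{Unique continuation for fractional Schr\"odinger equations with rough potentials}, Comm. Partial Differential Equations \textbf{40} (2015), 77--114.

\bibitem{SSV} R.~L. Schilling, R.~Song, and Z.~Vondra\v cek, \emph{Bernstein functions: theory and applications}, 2nd ed., De Gruyter, Berlin, 2012.

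\bibitem{SG} I.~E. Segal and R.~W. Goodman, \emph{Anti-locality of certain Lorentz-invariant operators}, J. Math. Mech. \textbf{14} (1965), 629--638.

\end{thebibliography}

\end{document}
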